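\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}{Problem}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\vertex}[1]{\langle #1 \rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Two bounds on boundary slopes for Montesinos knots]
{A short proof of two bounds on boundary slopes\\ for Montesinos knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{boundary slopes, Montesinos knots}
\subjclass[2020]{Primary 57K10}

\begin{abstract}
We give short proofs of the bounds of Ichihara and Mizushima on the denominators and on the differences of boundary slopes for Montesinos knots. Both come from writing the negative of the Euler characteristic of an essential surface as a sum of non-negative terms.
\end{abstract}

\maketitle

\section{Introduction}

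Let $F$ be a compact connected surface with boundary, orientable or not, properly embedded in the exterior of a knot in $S^3$. We call $F$ \textit{essential} if it admits neither a compression nor a boundary-compression. Its boundary curves are then parallel, and in meridian-longitude coordinates they define the \textit{boundary slope} $R=P/Q$. We consider only finite slopes, written in lowest terms with $Q\ge1$. If $F$ has $\sharp b$ boundary components, a meridian meets it in $\sharp s=Q\,\sharp b$ points. This is the \textit{number of sheets} of $F$.

For Montesinos knots, Ichihara and Mizushima \cite{IM} proved two inequalities between boundary slopes and Euler characteristics. The aim of this paper is to prove both, at full strength, by one short argument. As in \cite{IM}, the starting point is the description of essential surfaces by Hatcher and Oertel \cite{HO}. No result of \cite{IM} is assumed.

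Throughout, $K=K(K_1,\dots,K_N)$ is a Montesinos knot made of $N\ge3$ rational tangles, with $K_i\in\mathbb{Q}\setminus\mathbb{Z}$.

\subsection{Bound on denominator}

The first inequality is \cite[Theorem 1.1]{IM}.

\begin{theorem}\label{Thm:Denom}
Let $F$ be an essential surface in the exterior of $K$, with finite boundary slope $P/Q$, Euler characteristic $\chi$ and $\sharp b$ boundary components. Then either
\begin{equation}\label{Eq:Denom}
Q\le\frac{-\chi}{\sharp b},
\end{equation}
or $K$ is, up to mirror image, the $(-2,3,t)$-pretzel knot $K(-1/2,1/3,1/t)$ for an odd $t\ge3$, and
\begin{equation}\label{Eq:DenomWeak}
\frac{-\chi}{\sharp b}<Q\le\frac{-\chi}{\sharp b}+1,\qquad \sharp b\ge2 .
\end{equation}
\end{theorem}

\subsection{Bound on difference}

The second inequality is \cite[Theorem 1.4]{IM}.

\begin{theorem}\label{Thm:Diff}
For $j=1,2$, take an essential surface in the exterior of $K$ with finite boundary slope $R_j$, Euler characteristic $\chi_j$ and $\sharp s_j$ sheets. Then
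\begin{equation}\label{Eq:Diff}
|R_1-R_2|\le 2\left(\frac{-\chi_1}{\sharp s_1}+\frac{-\chi_2}{\sharp s_2}\right)+4 .
\end{equation}
\end{theorem}

In \cite{HO}, a surface is encoded by $N$ paths whose endpoints satisfy a linear gluing equation. The original proof of Theorem \ref{Thm:Denom} first estimates $-\chi/\sharp s$ without this equation, and then solves the equation in $27$ remaining cases, most of them with subcases. We instead substitute the equation into the formula for $-\chi/\sharp s$ at the start. After a normalization, every term of the resulting formula is non-negative. Theorem \ref{Thm:Diff} follows in a few lines, and Theorem \ref{Thm:Denom} reduces to a single equation in three terms.

Section \ref{Sec:HO} states what we use from \cite{HO}, and Section \ref{Sec:Prep} derives the formula. The two theorems are proved in Sections \ref{Sec:Denom} and \ref{Sec:Diff}. Section \ref{Sec:Known} compares the argument with earlier work.

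\section{Algorithm of Hatcher and Oertel}\label{Sec:HO}

We recall the normal form of \cite{HO}, in coordinates suited to our purpose.

\subsection*{Decomposition}

There are $N$ disks $D_1,\dots,D_N$ with a common boundary circle, the \textit{axis}, which cut $S^3$ into balls $B_1,\dots,B_N$. The ball $B_i$ contains the tangle $K_i$, and each $D_i$ meets $K$ twice. A surface $F$ is cut into the pieces $F_i=F\cap B_i$.

\subsection*{The diagram and edgepaths}

For a reduced fraction $p/q$ with $q\ge1$, the \textit{vertex} $\vertex{p/q}$ is the point $(q,p)$ of the $xy$-plane. Two vertices $\vertex{p/q}$ and $\vertex{p'/q'}$ are joined by a straight \textit{edge} when $|pq'-p'q|=1$. Each edge has length $1$, and a part of an edge has the proportional length. Vertical edges occur only on the line $x=1$. This is the part $0\le u<1$ of the diagram in the $uv$-plane of \cite{HO}, after the change of coordinates
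\[
(x,y)=\left(\frac{1}{1-u},\frac{v}{1-u}\right).
\]

An \textit{edgepath} $\gamma$ for $p/q$ is one of the following.
\begin{itemize}
\item A \textit{constant} edgepath is a single point $\lambda(q,p)$ with $\lambda\ge1$.
\item A \textit{non-constant} edgepath starts at $\vertex{p/q}$ and follows finitely many edges, with $x$ non-increasing. It may stop in the interior of its last edge.
\end{itemize}
An edge of $\gamma$ is \textit{increasing} or \textit{decreasing} according to the behavior of $y/x$ along it. Let $\ell^+(\gamma)$ and $\ell^-(\gamma)$ be the lengths of the increasing and the decreasing parts of $\gamma$, and put $|\gamma|=\ell^+(\gamma)+\ell^-(\gamma)$. All three vanish if $\gamma$ is constant.

\subsection*{Candidate surfaces}

By \cite[Proposition 1.1]{HO}, an essential surface of finite slope is isotopic to a \textit{candidate surface}. Together with the construction of these surfaces and the computation of their slopes \cite[pp.~455--460]{HO}, this gives the following.

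\begin{theorem}[Hatcher--Oertel]\label{Thm:HO}
Let $F$ be an essential surface with finite boundary slope $R$ and $s$ sheets. After an isotopy, $F$ meets the axis in $2sw$ points for some rational $w\ge0$, and there are edgepaths $\gamma_i$ for $K_i$ with the following properties.
\begin{enumerate}
\item If $w\ge1$, then $\gamma_i$ ends at a point $(w,y_i)$. If $w<1$, it ends at a vertex $(1,y_i)$. Unless $w=0$, we have $\sum y_i=0$.
\item The piece $F_i$ is built from $2s$ disjoint disks. If $\gamma_i$ is constant with parameter $\lambda$, one adds $s(\lambda-1)$ further disjoint disks. Otherwise one attaches $s|\gamma_i|$ saddles, and $s(1-w)$ more if $w<1$. When $w=0$, the piece may also be ``augmented'', which does not increase $\chi(F_i)$.
\item With $L^\pm=\sum\ell^\pm(\gamma_i)$, we have
\begin{equation}\label{Eq:Slope}
R=2(L^--L^+)-\tau_0 ,
\end{equation}
where the integer $\tau_0$, the twist of a Seifert surface, depends only on $K_1,\dots,K_N$.
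\end{enumerate}
\end{theorem}

The cases $w>1$, $w=1$ and $w<1$ are the types I, II and III of \cite{IM}. In the last case the paths of \cite{HO} continue from $(1,y_i)$ toward an extra vertex $\vertex{\infty}$ for length $1-w$. We have cut off these final segments, which do not affect the slope, and recorded their saddles in (2). The $v$-coordinates of their endpoints are the $y_i$ times a common factor, which vanishes only if $w=0$. So the gluing condition of \cite{HO} takes the form stated in (1).

\section{Preparation}\label{Sec:Prep}

From now on $F$ is as in Theorem \ref{Thm:HO}, and we write
\[
X=\frac{-\chi(F)}{s},\qquad L=L^++L^- .
\]

\subsection*{Normalization}

Write $K_i=n_i+p_i/q_i$ with $n_i\in\mathbb{Z}$ and coprime $0<p_i<q_i$, and put $k=-\sum n_i$. The determinant of $K$ is $|q_1\cdots q_N\sum K_i|$, and it is odd because $K$ is a knot; see \cite{BZ}. Hence
\begin{equation}\label{Eq:Knot}
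\sum K_i\ne0,\quad\text{and at most one $q_i$ is even.}
\end{equation}

Taking the mirror image replaces $p_i$ by $q_i-p_i$ and $k$ by $N-k$, and does not affect either theorem. We therefore assume that $k\le N/2$. Since $k$ is an integer and $N\ge3$, it follows that
\begin{equation}\label{Eq:k}
k\le N-2 .
\end{equation}
This choice does not depend on the surface.

We also move each $\gamma_i$ by the shear $(x,y)\mapsto(x,y-n_ix)$, which preserves the diagram and $\ell^\pm$. Thus $\gamma_i$ is from now on an edgepath for $p_i/q_i\in(0,1)$, and $y_i$ is the height of its new endpoint. The gluing equation becomes
\begin{equation}\label{Eq:Glue}
\sum y_i=k\max\{w,1\}\qquad(w>0).
\end{equation}

\subsection*{Euler characteristics}

Put $\ell(\gamma)=|\gamma|$ if $\gamma$ is non-constant, and $\ell(\gamma)=1-\lambda$ if $\gamma$ is the point $\lambda(q,p)$. If $\gamma$ ends at height $y$, define its \textit{excess} by
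\[
\eps(\gamma)=y+\ell(\gamma)-1 .
\]

\begin{lemma}\label{Lem:Euler}
We have
\begin{align}
X&=\sum\ell(\gamma_i)+(N-2)w-N &&\text{if } w\ge1,\label{Eq:EulerI}\\
X&\ge L-2w &&\text{if } w\le1.\label{Eq:EulerII}
\end{align}
Consequently, if $w>0$, then
\begin{equation}\label{Eq:Main}
X\ge\sum\eps(\gamma_i)+(N-2-k)\max\{w,1\},
\end{equation}
with equality if $w\ge1$.
\end{lemma}

\begin{proof}
The compact $1$-manifold $F\cap D_i$ has $2s+2sw$ endpoints, so its Euler characteristic is $s(1+w)$. A point of $F$ on the axis lies in all $N$ balls and in all $N$ disks. Hence
\[
\chi(F)=\sum\chi(F_i)-Ns(1+w)+2sw .
\]
A saddle lowers the Euler characteristic by one. So Theorem \ref{Thm:HO}(2) gives $\chi(F_i)=s(2-\ell(\gamma_i))$ if $w\ge1$, and $\chi(F_i)\le s(1+w-|\gamma_i|)$ if $w\le1$. This proves \eqref{Eq:EulerI} and \eqref{Eq:EulerII}. By \eqref{Eq:Glue},
\[
\sum\ell(\gamma_i)=\sum\eps(\gamma_i)+N-k\max\{w,1\}.
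\]
Substitute this into \eqref{Eq:EulerI} if $w\ge1$, and into $X\ge L-2=\sum\ell(\gamma_i)-2$ if $0<w<1$.
\end{proof}

\subsection*{The excess of an edgepath}

The last term of \eqref{Eq:Main} is non-negative by \eqref{Eq:k}. The next lemma deals with the other terms.

\begin{lemma}\label{Lem:Excess}
Let $\gamma$ be an edgepath for $p/q\in(0,1)$ ending at $(w,y)$.
\begin{enumerate}
\item $\eps(\gamma)\ge\ell^+(\gamma)\ge0$.
\item If $w>1$ and $\eps(\gamma)<1$, then $p=1$ and $\gamma$ has one of three forms:
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c|l}
 & w & y & \eps(\gamma) & \gamma\\ \hline
\mathrm{(A)} & w<q & \frac{w-1}{q-1} & 0 & \text{decreasing, of length } 1-y\\
\mathrm{(B)} & q-1<w\le q & 1 & q-w & \text{increasing, of length } q-w\\
\mathrm{(C)} & w>q & w/q & 0 & \text{constant}
\end{array}
\]
Here the constant edgepath at $\vertex{1/q}$ is counted in $\mathrm{(B)}$.
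\end{enumerate}
\end{lemma}

\begin{proof}
If $\gamma$ is the point $\lambda(q,p)$, then $\eps(\gamma)=\lambda(p-1)$ with $\lambda\ge1$, and both assertions follow. Let $\gamma$ be non-constant.

(1) We must show that $\ell^-(\gamma)\ge1-y$. No edge joins two fractions with an integer strictly between them. So $\gamma$ visits only fractions in $[0,1]$ until it reaches the line $x=1$, and after that it moves vertically. Among the fractions in $[0,1]$, only $\vertex{0}=(1,0)$ has height less than $1$. Hence, below the line $y=1$, the path runs either along an edge from some $(m,1)$ to $(1,0)$ or along vertical edges. On these edges the height changes at unit rate with respect to length, and it falls only on decreasing edges. Since $\gamma$ starts at height $p\ge1$, the claim follows.

(2) If $|\gamma|>1$, deleting the first edge leaves an edgepath for another fraction in $(0,1)$, with excess $\eps(\gamma)-1<0$. This contradicts (1). So $\gamma$ lies in a single edge. If $p\ge2$, the other end of that edge is not $\vertex{0}$, and so has height at least $1$. Then $y\ge2(1-|\gamma|)+|\gamma|$, that is, $\eps(\gamma)\ge1$. Therefore $p=1$. The two leftward edges from $(q,1)$ lead to $(1,0)$ and $(q-1,1)$, and they give (A) and (B).
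\end{proof}

The forms (A), (B), (C) are distinguished by $y<1$, $y=1$, $y>1$ respectively. In all three,
\begin{equation}\label{Eq:Height}
y<\frac{w}{q-1}.
\end{equation}

\section{A bound on the denominator}\label{Sec:Denom}

Since $s=Q\,\sharp b$, the inequality \eqref{Eq:Denom} says that $X\ge1$. We determine when it fails.

\subsection{Surfaces with $-\chi/\sharp s<1$}

\begin{lemma}\label{Lem:Small}
Suppose that $X<1$. Then $N=3$ and $K$ is the $(-2,3,t)$-pretzel knot for an odd $t\ge3$. Moreover, with the tangles numbered so that $q_1\le q_2\le q_3$, the edgepath $\gamma_3$ has form $\mathrm{(A)}$, and
\begin{equation}\label{Eq:Small}
X=1-2y_3,\qquad 0<2Qy_3\le1 .
\end{equation}
\end{lemma}

\begin{proof}
\textit{Step 1: Reduction to three tangles.}
If $w\le1$, every $\gamma_i$ contains a complete edge, and \eqref{Eq:EulerII} gives $X\ge N-2\ge1$. So $w>1$. All terms on the right of \eqref{Eq:Main} are non-negative, so each is less than $1$. Hence $k=N-2$, and by Lemma \ref{Lem:Excess}(2) every $p_i$ is $1$ and every $\gamma_i$ has form (A), (B) or (C).

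As $k\le N/2$, the pair $(N,k)$ is $(3,1)$ or $(4,2)$. In the latter case the mirror image also has $k=2$, and the same reasoning applied to it gives $q_i-p_i=1$. Then every $q_i$ is $2$, contrary to \eqref{Eq:Knot}. Thus $N=3$, $k=1$, and
\begin{equation}\label{Eq:Three}
y_1+y_2+y_3=w,\qquad X=\eps(\gamma_1)+\eps(\gamma_2)+\eps(\gamma_3).
\end{equation}
Permuting three tangles does not change the knot, so we may take $q_1\le q_2\le q_3$.

\medskip
\textit{Step 2: $q_1=2$.}
Suppose that $q_1\ge3$. Then $q_3\ge4$, because $\sum K_i\ne0$. If $w\ge3$, we would have $y_1,y_2\le w/3$, and $y_3<w/3$ by \eqref{Eq:Height}, contrary to \eqref{Eq:Three}. So $w<3$. Then $y_1,y_2\le1$, and $\gamma_3$ has form (A) with $y_3\le(w-1)/3$. If $\gamma_1$ or $\gamma_2$ had form (A), we would get
\[
y_1+y_2+y_3\le1+\frac{w-1}{2}+\frac{w-1}{3}<w .
\]
So both have form (B). Then $w-2=y_3\le(w-1)/3$, that is, $w\le5/2$. This gives $X=(q_1-w)+(q_2-w)\ge1$, a contradiction.

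Hence $q_1=2$, and $q_2$ and $t=q_3$ are odd by \eqref{Eq:Knot}.

\medskip
\textit{Step 3: The case $w\le2$.}
Here $y_1\le1$, and $\gamma_2,\gamma_3$ have form (A) with $y_2,y_3\le(w-1)/2$. By \eqref{Eq:Three}, all three inequalities are equalities. So $q_2=t=3$, the edgepath $\gamma_1$ has form (B), and $X=2-w=1-2y_3$. Also $L^--L^+=(3-w)-(2-w)=1$, so $Q=1$ by \eqref{Eq:Slope}. Thus $2Qy_3=w-1\in(0,1]$.

\medskip
\textit{Step 4: The case $w>2$.}
Here $y_1=w/2$, so $y_2+y_3=w/2$. If $q_2\ge5$, both summands would be less than $w/4$ by \eqref{Eq:Height}. Hence $q_2=3$.

If $\gamma_2$ has form (A), then $2<w<3$ and $y_3=1/2$. So $\gamma_3$ has form (A) and $w=(t+1)/2$ is an integer, which is absurd. If $\gamma_2$ has form (C), then $w>3$ and $y_3=w/6$, so $t\le5$ by \eqref{Eq:Height}. But then $y_3\ge\min\{(w-1)/4,\,w/5\}>w/6$, which is again absurd.

Thus $\gamma_2$ has form (B), so $w\le3$, $y_3=w/2-1<1$, and $X=3-w=1-2y_3$. As $\gamma_3$ has form (A), we get $(t-1)y_3=w-1=2y_3+1$. Hence $t\ge5$ and $y_3=1/(t-3)$. Finally
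\[
2(L^--L^+)=2\bigl((1-y_3)-(1-2y_3)\bigr)=\frac{2}{t-3},
\]
so $Q=(t-3)/2$ by \eqref{Eq:Slope}, and $2Qy_3=1$.

\medskip
In both cases the fractional parts of the $K_i$ are $1/2$, $1/3$, $1/t$, and their integer parts add up to $-1$. So $K=K(-1/2,1/3,1/t)$.
\end{proof}

\subsection{Proof of Theorem \ref{Thm:Denom}, and its exceptions}

\begin{proof}[Proof of Theorem \ref{Thm:Denom}]
If \eqref{Eq:Denom} fails, then $X<1$ and Lemma \ref{Lem:Small} identifies the knot. By \eqref{Eq:Small},
\[
Q-\frac{-\chi}{\sharp b}=Q(1-X)=2Qy_3\le1 .
\]
The piece $F_3$ has $s(1-y_3)$ saddles, so $sy_3$ is a positive integer. Therefore $\sharp b=s/Q\ge1/(Qy_3)\ge2$.
\end{proof}

\begin{remark}
As noted in \cite{IM}, an exception occurs for every odd $t\ge3$. For $t=3,5$ the knot is a torus knot, and its essential annulus has $X=0$. For $t\ge7$, the three edgepaths found in Step 4 satisfy the gluing equation and have $X=1-2/(t-3)$. Since one of them is constant, their candidate surfaces are essential by \cite[Proposition 2.1]{HO}.
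\end{remark}

\section{A bound on the difference}\label{Sec:Diff}

By \eqref{Eq:Slope}, it is enough to bound $L^+$ and $L^-$ in terms of $X$. This section is independent of Section \ref{Sec:Denom}.

\subsection{Upper bounds of the lengths}

\begin{lemma}\label{Lem:Length}
We have $L^+\le X$ and $L\le X+2$.
\end{lemma}

\begin{proof}
The first inequality follows from \eqref{Eq:EulerII} if $w=0$. If $w>0$, it follows from \eqref{Eq:Main}, \eqref{Eq:k} and Lemma \ref{Lem:Excess}(1).

The second follows from \eqref{Eq:EulerII} if $w\le1$. Let $w>1$. A constant $\gamma_i$ has $\ell(\gamma_i)=1-w/q_i\ge-(w-1)/2$. At most $N-1$ edgepaths are constant, for otherwise the gluing equation would give $\sum K_i=0$. So by \eqref{Eq:EulerI},
\[
X+2=\sum\ell(\gamma_i)+(N-2)(w-1)\ge L+\frac{(N-3)(w-1)}{2}\ge L . \qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{Thm:Diff}}

\begin{proof}
Number the two surfaces so that $R_1\ge R_2$, and let $X_j$ and $L_j^\pm$ be their values of $X$ and $L^\pm$. The normalization \eqref{Eq:k} is common to both. By \eqref{Eq:Slope} and Lemma \ref{Lem:Length},
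\begin{align*}
R_1-R_2&=2(L_1^--L_1^+)-2(L_2^--L_2^+)\\
&\le2L_1^-+2L_2^+\le2(X_1+2)+2X_2 . \qedhere
\end{align*}
\end{proof}

\begin{remark}
The proof of $L^+\le X$ uses only $k\le N-2$. If $2\le k\le N-2$, it applies also to the mirror image, for which $L^+$ and $L^-$ are exchanged. For such knots $L^-\le X$ as well, and \eqref{Eq:Diff} holds without the term $4$. In general that term is needed, as the examples in \cite[Section 5]{IM} show.
\end{remark}

\section{Known results and an open problem}\label{Sec:Known}

Edgepaths were used by Hatcher and Thurston \cite{HT} to classify the essential surfaces for two-bridge knots, and \cite{HO} extends their method. For non-torus alternating knots, the bound \eqref{Eq:Denom} is due to Menasco and Thistlethwaite \cite{MT}. The results of \cite{IM} are quoted in the recent papers \cite{I,OR}, and we know of no earlier proof of them other than the original one.

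Besides the two theorems, we owe to \cite{IM} the idea of working with the ratio $-\chi/\sharp s$ and of comparing it with the lengths in \eqref{Eq:Slope}. Versions of \eqref{Eq:EulerI} and \eqref{Eq:EulerII} are found there too. The proof of Theorem \ref{Thm:Diff} in \cite{IM} bounds the remainder $2|L^--L^+|-2X$ and shows that, after discarding redundant surfaces, it is positive for at most one of them. That step needs a second case analysis, on cancellation between edges of opposite signs. Here the one-sided bound $L^+\le X$ takes its place.

The closest idea to the excess is due to Wu \cite{W}, who classified the toroidal surgeries for $N=3$. He uses the coordinate $1/(1-u)$, computes $\chi(F_i)$ as we do, and assigns to each edgepath an Euler number, so that the three numbers add up to $1-X$. In his definition the term $w$ of \eqref{Eq:EulerI} is shared equally among the edgepaths, and the resulting numbers take both signs. Our change is to share it according to the heights $y_i$, by means of the gluing equation. This is what makes Lemma \ref{Lem:Excess} available. Passing to fractional parts is the classical normalization of Montesinos knots, and the integer $-k$ is also used to divide cases in \cite{IM2}.

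It is suggested in \cite{IM} that \eqref{Eq:Diff} may hold for a wider class of knots. Since our argument treats one tangle at a time, the following seems a natural next step.

\begin{problem}
Is there a non-negative excess for essential surfaces in arborescent tangles which yields \eqref{Eq:Diff} for arborescent knots?
\end{problem}

\end{document}
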